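\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Anti-canonical volumes of singular log Fano threefolds]{A short proof of the boundedness of anti-canonical volumes of singular log Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that threefolds of $\epsilon$-Fano type have bounded anti-canonical volume. It rests on bend-and-break and the Connectedness Lemma, and uses neither the minimal model program for threefolds nor any earlier boundedness theorem.
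\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are projective and defined over $\mathbb{C}$. Terminology not explained here is that of \cite{KM}.

\begin{definition}
A \emph{sub-pair} $(X,B)$ is a normal variety $X$ together with a $\bQ$-divisor $B$ for which $K_X+B$ is $\bQ$-Cartier. It is a \emph{pair} if $B\geq 0$, and a \emph{log Fano pair} if in addition $-(K_X+B)$ is ample.
\end{definition}

\begin{definition}
Given a sub-pair $(X,B)$ and a resolution $\pi:Y\to X$, define the \emph{crepant pullback} $B_Y$ by
$$K_Y+B_Y=\pi^*(K_X+B).$$
The \emph{log discrepancy} of a prime divisor $E\subset Y$ is $a(E,B)=1-\mult_EB_Y$. The sub-pair is \emph{klt}, \emph{$\epsilon$-klt}, or \emph{$\epsilon$-lc} if all its log discrepancies are $>0$, $>\epsilon$, or $\geq\epsilon$, respectively. A variety underlying an $\epsilon$-klt log Fano pair is said to be \emph{of $\epsilon$-Fano type}.
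\end{definition}

The Weak Borisov--Alexeev--Borisov (BAB) Conjecture asks for an upper bound on $\Vol(-K_X)$, in terms of $\dim X$ and $\epsilon$, for $X$ of $\epsilon$-Fano type. For surfaces this goes back to Alexeev \cite{Ale} and Alexeev--Mori \cite{AM}. For threefolds, Lai \cite{Lai} treated Picard number one and Jiang \cite{Jiang} settled the general case. Jiang runs a minimal model program and studies the three kinds of Mori fiber spaces separately. He relies on the boundedness theorems of Kawamata \cite{Kaw} and Alexeev \cite{Ale}, and on Birkar's theorem \cite{Bir16} about the singularities of the base.

Birkar then proved the conjecture in every dimension, together with the BAB Conjecture itself \cite{Bir19,Bir21}; his argument, which also goes through the minimal model program, is made explicit for threefolds in \cite{Bir23}. Jiang and Zou \cite{JZ} refined the method of \cite{Jiang} and obtained the bound $3200/\epsilon^4$ for $\epsilon<1/3$, whose order is sharp. Recently Bie, Du, and Yu \cite{BDY} found the sharp order in all dimensions, taking Birkar's theorems as input.

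The purpose of this paper is to prove the three-dimensional theorem with classical tools only.

\begin{thm}\label{main}
Let $0<\epsilon<1$ and let $(X,\Delta)$ be an $\epsilon$-lc log Fano pair of dimension three. Then
$$\Vol(-K_X)\leq \frac{2^{31}}{\epsilon^{15}}.$$
In particular, this bound holds for every threefold of $\epsilon$-Fano type.
\end{thm}

We do not assume that $K_X$ is $\bQ$-Cartier. The bound is weaker than that of \cite{JZ}; the gain is in the proof.

\section{Description of the proof}
From now on $0<\epsilon<1$ is fixed. In place of a Mori fiber space, we look for a pencil of surfaces on $X$ itself.

\begin{definition}
A prime divisor $P$ on $X$ is \emph{moving} if $h^0(X,\OO_X(P))\geq 2$.
\end{definition}

The first step shows that a large volume forces an anti-canonical $\bQ$-divisor to contain a moving divisor with a large coefficient.

\begin{thm}\label{reduction}
Let $(X,\Delta)$ be an $\epsilon$-lc log Fano pair of dimension three, and let $\tau>18/\epsilon$ be a rational number with $\Vol(-K_X)>2\tau^3$. Then there are an effective $\bQ$-divisor $D\sim_\bQ-K_X$ and a moving prime divisor $P$ such that
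$$\mult_PD\geq \frac{\epsilon\tau}{3}-6.$$
\end{thm}

The second step bounds such coefficients.

\begin{thm}\label{moving}
Let $(X,\Delta)$ be an $\epsilon$-lc log Fano pair of dimension three. For every effective $\bQ$-divisor $D\sim_\bQ-K_X$ and every moving prime divisor $P$,
$$\mult_PD\leq \frac{328}{\epsilon^4}.$$
\end{thm}

These two statements imply Theorem \ref{main}. Indeed, if $\Vol(-K_X)>2(1024/\epsilon^5)^3$, then Theorem \ref{reduction} applies with some $\tau>1024/\epsilon^5$, and $\epsilon\tau/3-6>328/\epsilon^4$ contradicts Theorem \ref{moving}.

For Theorem \ref{reduction}, we take a divisor that is very singular at two points. By the Connectedness Lemma it is very singular along a connected set joining them. Through one of the points there is a free rational curve of degree at most $6$. Sliding this curve along the connected set sweeps out the surface $P$.

For Theorem \ref{moving}, we resolve a pencil in $|P|$ and restrict to a general fiber. The boundary may acquire negative coefficients in this process, so we allow them in the following statement.

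\begin{thm}\label{surface}
Let $S$ be a smooth surface, let $B\equiv D\equiv-K_S$ be $\bQ$-divisors, and put $\Gamma=(1-t)B+tD$ for a rational number $0<t<1$. Assume that
\begin{itemize}
\item[(i)] the sub-pair $(S,B)$ is $\epsilon$-lc;
\item[(ii)] $D$ and $\Gamma$ are effective;
\item[(iii)] $(S,\Gamma)$ is not klt.
\end{itemize}
Then $t\geq\epsilon^4/164$.
\end{thm}

Several ideas are borrowed. Connectedness is applied at two general points by McKernan \cite{McK}. Rational curves of small degree are used to bound singular Fano threefolds in \cite{Bor,KMMT}, and the comparison of multiplicities along such curves is the method of Nadel \cite{Nad} and Campana \cite{Cam}. From Jiang \cite[Sections 5 and 6.1]{Jiang} we take the interpolation $(1-t)B+tD$, the use of two fibers to create a horizontal non-klt center, and the plan of blowing up non-klt points of a surface while controlling self-intersections, which in turn comes from \cite{Ale,AM}. For effective $B$, Theorem \ref{surface} corresponds to \cite[Theorem 2.8]{Jiang} and \cite[Theorem 3.1]{JZ}. Estimates for boundaries with negative coefficients also appear in \cite{BDY}.

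The simplification has three sources. The sliding argument removes the division into three cases. The effectivity of the different lets the pencil have base points, so that no minimal model program is needed. Finally, in Theorem \ref{surface} one use of the projection formula replaces the counting of blow-ups in \cite{Jiang} and the analysis of dual graphs in \cite{JZ}.

Section \ref{sec pre} lists the standard facts that we use. Theorems \ref{reduction}, \ref{surface}, and \ref{moving} are proved in Sections \ref{sec red}, \ref{sec surf}, and \ref{sec mov}, respectively.

\section{Preliminaries}\label{sec pre}

\subsection{Volumes and log Fano pairs}\label{sub fano}
For a threefold $X$ underlying a klt pair,
$$\Vol(-K_X)=\lim_{m\to\infty}\frac{h^0(X,\OO_X(-mK_X))}{m^3/6},$$
where $m$ is sufficiently divisible. Small modifications do not change these spaces of sections, so this is the volume considered in \cite{Jiang}.

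Let $(X,\Delta)$ be an $\epsilon$-lc log Fano pair. Choose a general member of $|-k(K_X+\Delta)|$ with $k$ large and divisible, divide it by $k$, and call the result $A$. By Bertini's theorem,
\begin{equation}\label{defB}
B:=\Delta+A\sim_\bQ-K_X\quad\text{and}\quad (X,B)\text{ is $\epsilon$-lc}.
\end{equation}
On any resolution $Y$ we have $\Delta_Y\leq B_Y$.

Only countably many prime divisors on $X$ are not moving. Indeed, $X$ has rational singularities \cite[Theorem 5.22]{KM}, so Kawamata--Viehweg vanishing gives $H^1(Y,\OO_Y)=H^1(X,\OO_X)=0$. Hence $\operatorname{Pic}Y$ and its quotient $\operatorname{Cl}X$ are countable, and a non-moving prime divisor is determined by its class.

\subsection{Non-klt loci and adjunction}
The \emph{non-klt locus} $\Nklt(X,B)$ of a sub-pair is the union of the centers of all divisors $E$ with $a(E,B)\leq0$. It is closed. If $G$ is an effective $\bQ$-divisor on a smooth variety $Y$ and $p\in Y$, then
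\begin{equation}\label{mult}
\mult_pG\geq\dim Y\ \Longrightarrow\ p\in\Nklt(Y,G)\ \Longrightarrow\ \mult_pG\geq1.
\end{equation}
The first implication is seen by blowing up $p$, and the second is \cite[9.5.13]{Laz}.

\begin{lem}[{cf. \cite[Lemma 4.1]{McK}}]\label{snc}
Let $0<\delta<1$. Let $B$ be a $\bQ$-divisor on a smooth variety $Y$, with simple normal crossing support and coefficients at most $1-\delta$. Then $(Y,B)$ is $\delta$-lc. If $G\geq0$ is a $\bQ$-divisor, then $\mult_pG\geq\delta$ for all $p\in\Nklt(Y,B+G)$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the reduced support of $B$. Since $B\leq(1-\delta)\Sigma$ and $(Y,\Sigma)$ is log canonical,
$$a(E,B+G)\geq(1-\delta)\,a(E,\Sigma)+\delta\, a(E,G/\delta)\geq\delta\, a(E,G/\delta)$$
for every $E$. Take $G=0$ for the first assertion, and apply \eqref{mult} to $G/\delta$ for the second.
\end{proof}

We need the Connectedness Lemma of Shokurov and Koll\'ar on a resolution rather than on $X$. The usual proof gives this, and we recall it.

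\begin{thm}[{Connectedness Lemma, \cite[Theorem 17.4]{Kol92}}]\label{conn}
If $(X,\Theta)$ is a log Fano pair, with arbitrary singularities, and $Y\to X$ is a resolution, then $\Nklt(Y,\Theta_Y)$ is connected.
\end{thm}
\begin{proof}
The locus is the image of the corresponding locus on any higher model, so we may take $Y$ to be a log resolution. Write $\lfloor\Theta_Y\rfloor=N-E$, where $N,E\geq0$ have no common component. Then $\Supp N=\Nklt(Y,\Theta_Y)$, and $E$ is exceptional over $X$. Kawamata--Viehweg vanishing gives $H^1(Y,\OO_Y(E-N))=0$, so $H^0(Y,\OO_Y(E))=\mathbb{C}$ surjects onto $H^0(N,\OO_N(E))$. Every connected component of $N$ contributes a nonzero summand to the latter space.
\end{proof}

The next fact is the effectivity of Shokurov's different. It too requires no assumption on singularities.

\begin{lem}[{\cite[Section 3]{Sho}, \cite[Section 14]{Fuj}}]\label{diff}
Let $(X,\Theta)$ be a pair and $\pi:Y\to X$ a log resolution. Let $F\subset Y$ be a non-exceptional prime divisor with coefficient one in $\Theta_Y$. Then the pushforward of $(\Theta_Y-F)|_F$ to the normalization of $\pi(F)$ is effective.
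\end{lem}

\subsection{Rational curves}
Let $Y$ be a smooth variety.

\begin{thm}[{Bend-and-break, \cite{MM}, \cite[II.5.8]{Kol96}}]\label{bb}
Let $L$ be a nef $\bQ$-divisor on $Y$ and $Z\subset Y$ an irreducible curve with $-K_Y\cdot Z>0$. Through every point of $Z$ there is a rational curve $C$ with
$$L\cdot C\leq 2\dim Y\cdot\frac{L\cdot Z}{-K_Y\cdot Z}.$$
\end{thm}

A nonconstant morphism $\nu:\bP^1\to Y$ is \emph{free} if $\nu^*T_Y$ is globally generated. We use two basic properties; see \cite[II.3.5 and II.3.11]{Kol96}.
\begin{itemize}
\item[(F1)] There is a countable union of proper closed subsets of $Y$ that contains the image of every nonconstant non-free morphism $\bP^1\to Y$.
\item[(F2)] Free morphisms form an open subscheme $\operatorname{Hom}^{\rm free}(\bP^1,Y)$ of $\operatorname{Hom}(\bP^1,Y)$, on which the evaluation map $\nu\mapsto\nu(0)$ is smooth.
\end{itemize}

\begin{lem}[{cf. \cite{Nad,Cam}}]\label{free}
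Let $\nu:\bP^1\to Y$ be free with image $C$, and let $G\geq0$ be a $\bQ$-divisor on $Y$. Then
$$\mult_qG\geq\mult_pG-\deg\nu^*G\quad\text{for all }p,q\in C.$$
\end{lem}
\begin{proof}
After scaling, $G$ is the zero divisor of a section $s$ of a line bundle. Let $k$ be the least multiplicity of $G$ at a point of $C$. The partial derivatives of $s$ of order less than $k$ vanish on $C$. Hence those of order $k$ define a nonzero section of
$$\nu^*\big(\operatorname{Sym}^k\Omega_Y\otimes\OO_Y(G)\big),$$
which vanishes to order at least $\mult_pG-k$ at any point over $p$. By freeness, this bundle is a sum of line bundles of degree at most $\deg\nu^*G$. Therefore $\mult_pG-k\leq\deg\nu^*G$.
\end{proof}

\section{Reduction to moving divisors}\label{sec red}
This section contains the proof of Theorem \ref{reduction}.

Take $B=\Delta+A$ as in \eqref{defB}. Since $\Vol(-K_X)>2\tau^3$, we can fix a positive integer $m$ such that $m\tau$ and $mB$ are integral, $mB\sim-mK_X$, and the space of rational functions $V=H^0(X,\OO_X(mB))$ satisfies
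\begin{equation}\label{count}
\dim V>2\binom{m\tau+2}{3}.
\end{equation}
Let $\pi:Y\to X$ be a log resolution of $(X,B)$ on which the rational map defined by $V$ is a morphism. Let $mL$ be the smallest divisor on $Y$ with $\Div_Y(h)+mL\geq0$ for all nonzero $h\in V$. Then $|mL|$ is base point free, so $L$ is nef. Also $\pi_*L\leq B$, and $L\geq0$ because $1\in V$.

Let $U\subset X$ be the open set over which $\pi$ is an isomorphism, regarded also as a subset of $Y$. Since $X$ is normal, $\dim(X\setminus U)\leq1$. By (F1) and Subsection \ref{sub fano}, we can choose a point $x\in U\setminus\Supp B$ such that every rational curve on $Y$ through $x$ is free and every prime divisor on $X$ through $x$ is moving.

\begin{claim}\label{cl curve}
There is a rational curve $C\subset Y$ through $x$ with $L\cdot C\leq6$.
\end{claim}
\begin{proof}
Two general very ample divisors on $X$ through $x$ meet in a curve contained in $U$. Let $Z$ be a component through $x$. On $U$ the divisors $B_Y-L$ and $B_Y-\pi^*A$ are effective and do not contain $x$. Since $-K_Y\sim_\bQ B_Y$, it follows that
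$$-K_Y\cdot Z\geq L\cdot Z\quad\text{and}\quad -K_Y\cdot Z\geq A\cdot Z>0.$$
Now apply Theorem \ref{bb}.
\end{proof}

Pick a point $y\in U\setminus(C\cup\Supp B)$. Vanishing to order $m\tau$ at a point of $Y$ imposes at most $\binom{m\tau+2}{3}$ linear conditions. So by \eqref{count} some nonzero $h\in V$ vanishes to at least this order at both $x$ and $y$. Put
$$D=B+\tfrac1m\Div_X(h),\qquad G=L+\tfrac1m\Div_Y(h).$$
Both divisors are effective, and $D\sim_\bQ-K_X$. They agree on $U\setminus\Supp B$ and have multiplicity at least $\tau$ at $x$ and $y$. Moreover,
\begin{equation}\label{DY}
D_Y=B_Y+G-L\leq B_Y+G.
\end{equation}

\begin{claim}\label{cl R}
There is an irreducible closed subset $R\subset Y$ which meets $C$, is not contained in $C$, and satisfies $\mult_pG\geq\epsilon\tau/3$ for all $p\in R$.
\end{claim}
\begin{proof}
Put $t=3/\tau<1$ and $\Theta=(1-t)\Delta+tD$. Then $(X,\Theta)$ is a log Fano pair, because $K_X+\Theta\sim_\bQ(1-t)(K_X+\Delta)$. The set $W=\Nklt(Y,\Theta_Y)$ is connected by Theorem \ref{conn}, and contains $x$ and $y$ by \eqref{mult}. Since $x\in C$ and $y\notin C$, the closure of $W\setminus C$ meets $C$. Let $R$ be an irreducible component of this closure that meets $C$. By \eqref{DY} we have $\Theta_Y\leq B_Y+tG$, so Lemma \ref{snc} gives $t\mult_pG\geq\epsilon$ for all $p\in W$.
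\end{proof}

We now slide $C$ along $R$. Parametrize $C$ by its normalization $\nu_0:\bP^1\to Y$, with $\nu_0(0)\in R$. This morphism is free by the choice of $x$. Let $T$ be an irreducible component, containing $\nu_0$, of
$$\{\nu\in\operatorname{Hom}^{\rm free}(\bP^1,Y)\mid\nu(0)\in R\}.$$
By (F2) this scheme is smooth over $R$, so $T$ dominates $R$. Let $Q\subset Y$ be the closure of the image of the evaluation map $\bP^1\times T\to Y$. It is irreducible and contains both $C$ and $R$. Hence $\dim Q\geq2$.

Every $\nu\in T$ is free, meets $R$, and has $\deg\nu^*G=L\cdot C\leq6$. By Claim \ref{cl R}, Lemma \ref{free}, and upper semicontinuity of multiplicity,
$$\mult_qG\geq\frac{\epsilon\tau}{3}-6>0\quad\text{for all }q\in Q.$$
In particular $Q\neq Y$, so $Q$ is a prime divisor through $x$. Then $P=\pi(Q)$ is a prime divisor through $x$, and is therefore moving. Since $D$ and $G$ agree near $x$, we get $\mult_PD\geq\epsilon\tau/3-6$. This proves Theorem \ref{reduction}.\qed

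\section{A threshold estimate in dimension two}\label{sec surf}
Here we prove Theorem \ref{surface}. Suppose, for a contradiction, that $t<\epsilon^4/164$.

A $\bQ$-divisor numerically equivalent to $-K_S$ is the crepant pullback of its image under the contraction of a $(-1)$-curve. Such contractions therefore preserve the hypotheses, and we may assume that $S$ has no $(-1)$-curve. By (ii) and (iii), $\Gamma\equiv -K_S$ is effective and nonzero, so $K_S$ is not nef. Thus $S$ is $\bP^2$, or a $\bP^1$-bundle over a curve, in which case $K_S^2\leq8$.

For a prime divisor $E$ over $S$, let $\ord_ED$ be its coefficient in the ordinary pullback of $D$. Then
$$a(E,\Gamma)=(1-t)\,a(E,B)+t\,a(E,D)\geq(1-t)\epsilon+t(1-\ord_ED)\geq\epsilon-t\ord_ED.$$
By the assumption on $t$,
\begin{equation}\label{small}
\ord_ED\leq 82/\epsilon^3\quad\Longrightarrow\quad a(E,\Gamma)\geq\epsilon/2.
\end{equation}

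\begin{claim}[{cf. \cite[Claim 2]{Jiang}}]\label{cl neg}
Let $S'\to S$ be a birational morphism from a smooth surface such that $\Gamma_{S'}\geq0$. If $C\subset S'$ is an irreducible curve with $a(C,\Gamma)\geq\epsilon/2$, then $C^2\geq-4/\epsilon$.
\end{claim}
\begin{proof}
With $a=a(C,\Gamma)$, adjunction gives
\[0=(K_{S'}+\Gamma_{S'})\cdot C\geq(K_{S'}+(1-a)C)\cdot C\geq-2-aC^2.\qedhere\]
\end{proof}

\begin{claim}\label{cl sum}
The coefficients of $D$ add up to at most $8/\epsilon$.
\end{claim}
\begin{proof}
On $\bP^2$ the sum is at most $3$. On a $\bP^1$-bundle with fiber $\ell$, let $H$ be the horizontal part of $D$ and $k$ the sum of the vertical coefficients. As $H\cdot\ell=2$, the coefficients of $H$ add up to at most $2$. By \eqref{small}, Claim \ref{cl neg} applies to each component of $H$, so $H^2\geq-16/\epsilon$. From $8\geq D^2=H^2+4k$ we get $k+2\leq4+4/\epsilon\leq8/\epsilon$.
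\end{proof}

By Claim \ref{cl sum} and \eqref{small}, every curve $C\subset S$ has $a(C,\Gamma)\geq\epsilon/2$.

Fix a divisor $E_0$ over $S$ with $a(E_0,\Gamma)\leq0$, and set $S_0=S$. As long as all coefficients of $\Gamma_{S_i}$ are at most $1-\epsilon/2$, the center of $E_0$ on $S_i$ is a point $p_i$; let $S_{i+1}$ be the blow-up of $p_i$. Inductively each $\Gamma_{S_i}$ is effective, because the new coefficient $\mult_{p_i}\Gamma_{S_i}-1$ is nonnegative by \eqref{mult}. Finitely many blow-ups of its center extract $E_0$ \cite[Lemma 2.45]{KM}, so the process stops. Let $g:S_r\to S$ be the result. Then $r\geq1$, and the last exceptional curve $E$ satisfies
\begin{equation}\label{last}
a(E,\Gamma)<\epsilon/2.
\end{equation}

Write a tilde for strict transforms on $S_r$. The exceptional part of $\Gamma_{S_{r-1}}$ has simple normal crossing support and coefficients at most $1-\epsilon/2$. By Lemma \ref{snc}, the strict transform of $\Gamma$ on $S_{r-1}$ has multiplicity at least $\epsilon/2$ at $p_{r-1}$. In other words,
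$$\widetilde\Gamma\cdot E\geq\epsilon/2.$$
The other $g$-exceptional curves meet $\widetilde\Gamma$ nonnegatively. For a curve $C\subset S$, with coefficient $c\in[0,1)$ in $\Gamma$, Claim \ref{cl neg} gives $\widetilde\Gamma\cdot\widetilde C\geq c\,\widetilde C^2\geq-4/\epsilon$. By the projection formula and Claim \ref{cl sum},
$$9\geq K_S^2=\Gamma\cdot D=\widetilde\Gamma\cdot g^*D\geq\frac\epsilon2\ord_ED-\frac4\epsilon\cdot\frac8\epsilon.$$
Hence $\ord_ED\leq82/\epsilon^3$, and \eqref{small} contradicts \eqref{last}. This proves Theorem \ref{surface}.\qed

\section{Coefficients of moving divisors in dimension three}\label{sec mov}
It remains to prove Theorem \ref{moving}.

We may assume that $\mult_PD>2$. Take $B$ as in \eqref{defB}, and put
$$t=\frac{2}{\mult_PD}<1,\qquad\Gamma=(1-t)B+tD.$$
Note that $tD\geq2P$. Since $P$ is moving, there is a nonconstant rational function $h$ on $X$ whose divisor of poles is $P$. Let $\pi:Y\to X$ be a resolution on which $h$ defines a morphism $f:Y\to\bP^1$, and such that the exceptional locus and the strict transform of $\Supp(B+D)$ form a simple normal crossing divisor $\Sigma$. The fibers $Y_z=f^*(z)$ need not be connected. For $z\in\mathbb{C}$,
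$$\Div_Y(h-z)=Y_z-Y_\infty,\qquad\Div_X(h-z)=\pi_*Y_z-P.$$

\begin{claim}\label{cl hor}
Some component of $\Gamma_Y$ with coefficient at least one dominates $\bP^1$.
\end{claim}
\begin{proof}
For general $z_1,z_2\in\mathbb{C}$, the divisor
$$\Theta=(1-t)\Delta+tD+\Div_X\big((h-z_1)(h-z_2)\big)$$
is effective since $tD\geq2P$, and $K_X+\Theta\sim_\bQ(1-t)(K_X+\Delta)$. So $(X,\Theta)$ is a log Fano pair, with
$$\Theta_Y=(1-t)\Delta_Y+tD_Y+Y_{z_1}+Y_{z_2}-2Y_\infty.$$
The closed set $\Nklt(Y,\Theta_Y)$ contains $Y_{z_1}$ and $Y_{z_2}$ and is connected by Theorem \ref{conn}. Hence it maps onto $\bP^1$. Away from these two fibers $\Theta_Y\leq\Gamma_Y$, so $\Nklt(Y,\Gamma_Y)$ also dominates $\bP^1$. As $\Gamma_Y$ is supported on $\Sigma$, this locus is the union of the components with coefficient at least one.
\end{proof}

Take a general $z\in\mathbb{C}$. Then $Y_z$ is smooth, has no component in common with $\Sigma$, and $Y_z+\Sigma$ has simple normal crossings. Let $F$ be a component of $Y_z$ meeting the divisor given by Claim \ref{cl hor}. Write $B_F$, $D_F$, $\Gamma_F$ for the restrictions of $B_Y$, $D_Y$, $\Gamma_Y$ to $F$. Since $K_Y|_F\sim K_F$,
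$$B_F\equiv D_F\equiv-K_F,\qquad\Gamma_F=(1-t)B_F+tD_F.$$
The sub-pair $(F,B_F)$ is $\epsilon$-lc by Lemma \ref{snc}, and $(F,\Gamma_F)$ is not klt by the choice of $F$.

Let $\overline F$ be the normalization of $\pi(F)$ and $\mu:S\to\overline F$ its minimal resolution. The birational morphism $F\to\overline F$ factors through $S$. Let $B_S$, $D_S$, $\Gamma_S$ be the pushforwards of $B_F$, $D_F$, $\Gamma_F$ to $S$. They are numerically equivalent to $-K_S$, and their crepant pullbacks to $F$ are $B_F$, $D_F$, $\Gamma_F$. Hence they satisfy conditions (i) and (iii) of Theorem \ref{surface}. We check condition (ii).

\begin{claim}
$D_S$ and $\Gamma_S$ are effective.
\end{claim}
\begin{proof}
Let $\Lambda$ be either $D$ or $\Gamma$. Since $\Lambda\geq P$, the divisor $\Lambda+\Div_X(h-z)$ is effective. Its crepant pullback $\Lambda_Y+Y_z-Y_\infty$ contains $F$ with coefficient one, and
$$(\Lambda_Y+Y_z-Y_\infty-F)|_F=\Lambda_F.$$
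By Lemma \ref{diff}, $\mu_*\Lambda_S\geq0$. Also $-\Lambda_S\equiv K_S$ is $\mu$-nef, because $\mu$ is the minimal resolution. The negativity lemma \cite[Lemma 3.39]{KM} now gives $\Lambda_S\geq0$.
\end{proof}

Theorem \ref{surface} yields $t\geq\epsilon^4/164$, that is, $\mult_PD\leq328/\epsilon^4$. This proves Theorem \ref{moving}, and with it Theorem \ref{main}.\qed

\end{document}
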